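\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\pa{\partial}
\def\la{\lambda}
\def\vep{\varepsilon}
\def\vph{\varphi}
\def\R{\mathbb R}

\title{Boundary controllability of 1-D quasilinear hyperbolic systems with a vanishing speed: a necessary and sufficient condition and the optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coron, Glass and Wang proved that a strictly hyperbolic quasilinear system is locally exactly boundary controllable in $C^1$ near an equilibrium with a zero characteristic speed, under a hypothesis (H) and in an unspecified time. We show that (H) is also necessary. We then determine the minimal control time when the solution has to stay $\delta$-close to the equilibrium. It is found up to a bounded error for a class which contains all $2\times2$ systems and gas dynamics, and up to a constant factor for all analytic systems. Fractional powers of $\delta$ and logarithms occur. The lower bounds come from a general obstruction: a generic $C^1$ state can be reached from a smooth one only if a characteristic of each family crosses the whole interval.
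\end{abstract}

{\bf Keywords:}\quad Quasilinear hyperbolic system, vanishing characteristic speed, exact boundary controllability, minimal time, return method

{\bf 2020 MR Subject Classification:}\quad 35L50, 35L60, 93B05, 93C20

\section{Introduction and main results}

Near a constant state at which no characteristic speed is zero, a one-dimensional quasilinear hyperbolic system is exactly boundary controllable in $C^1$ once the slowest wave has had time to cross the interval \cite{LiRao}. When a speed is identically zero, one can use internal controls \cite{LiYu} or prescribe only a part of the final state \cite{WangYu}; a linear example which is not null controllable is studied in \cite{HuWang}. When a speed vanishes at the equilibrium but not identically, Gugat \cite{Gugat} treated steady states of the Saint-Venant equations, and Coron, Glass and Wang \cite{CGW} found a general sufficient condition for local controllability. A recent account of the subject is given in \cite{WangYang}. For entropy solutions, where shocks are available, see Glass \cite{Glass1,Glass2} and Zhuo, Liu and Huang \cite{ZLH1,ZLH2}. The latter characterize controllability to constant states and study the minimal time under a bound on the total variation.

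Our purpose is to make the theorem of \cite{CGW} sharp, both in its hypothesis and in the control time.

We work with the system
\begin{equation}\label{sys}
\pa_t u+A(u)\pa_x u=0,\quad (t,x)\in[0,T]\times[0,L],
\end{equation}
where $u$ takes its values in an open ball $\Omega\subset\R^n$ centered at $u^*$, $n\ge2$, and $A\in C^2(\Omega;\R^{n\times n})$. The eigenvalues of $A(u^*)$ are supposed to be real and to satisfy
\begin{equation}\label{eig}
\la_1(u^*)<\dots<\la_n(u^*),\qquad \la_m(u^*)=0\ \text{ for some } m.
\end{equation}
We take $\Omega$ so small that the eigenvalues stay distinct, that $\la_j$ stays away from $0$ for $j\ne m$, and that there are left and right eigenvectors $l_i,r_i$, bounded in $C^2$, with $l_ir_j=\delta_{ij}$. The flow of $r_j$ at time $\sigma$ is denoted by $\Phi_j^\sigma$. We use the Euclidean norm on $\R^n$ and put $\|f\|_{C^1}=\max(\sup|f|,\sup|f'|)$. As in \cite{CGW}, no boundary condition is written: the controls are the traces of the solution.

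\begin{defn}
Let $\delta>0$ be smaller than the radius of $\Omega$. A time $T>0$ is \emph{$\delta$-admissible} if there is $\nu>0$ with the following property. Whenever $\|\vph-u^*\|_{C^1([0,L])}\le\nu$ and $\|\psi-u^*\|_{C^1([0,L])}\le\nu$, system \eqref{sys} has a $C^1$ solution such that
\[
u(0,\cdot)=\vph,\qquad u(T,\cdot)=\psi,\qquad \|u(t,\cdot)-u^*\|_{C^1([0,L])}\le\delta\quad\forall t\in[0,T].
\]
We denote by $T(\delta)\in[0,\infty]$ the infimum of the $\delta$-admissible times. The system is \emph{locally controllable} at $u^*$ if $T(\delta)<\infty$ for every such $\delta$.
\end{defn}

Theorem 1.1 of \cite{CGW} states that the system is locally controllable at $u^*$ under the hypothesis
\begin{itemize}
\item[{\bf (H)}:] there are controls $\alpha=(\alpha_j)_{j\neq m}$, arbitrarily small in $L^\infty(0,1)$, for which the solution of
\begin{equation}\label{ode}
\dot z=\sum_{j\ne m}\alpha_j\,r_j(z)
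\end{equation}
with $z(0)=u^*$ has $\la_m(z(1))\ne0$.
\end{itemize}
Our first result adds the converse.

\begin{thm}\label{thm-iff}
Under \eqref{eig}, system \eqref{sys} is locally controllable at $u^*$ if and only if \emph{(H)} holds.
\end{thm}

We turn to the time. By an \emph{integral hypersurface} we mean a $C^2$ hypersurface which contains $u^*$ and is tangent at each of its points to all the $r_j$, $j\ne m$. There is one whenever $n=2$, and in all the models of \cite{CGW}. We use the convention $1/0=\infty$.

\begin{thm}\label{thm-int}
Assume \eqref{eig} and that there is an integral hypersurface $\Sigma$. Let
\[
\mu(\delta):=\max\{|\la_m(u)|:\ u\in\Sigma,\ |u-u^*|\le\delta\}.
\]
There is $C>0$ such that, for all small $\delta>0$,
\begin{equation}\label{time-int}
\frac{L}{\mu(\delta)}\le T(\delta)\le \frac{L}{\mu(\delta)}+C .
\end{equation}
\end{thm}

Without an integral hypersurface, the state can also drift slowly in the direction $r_m$. The time spent on this drift must then be weighed against the speed that it produces. Let $j_1<\dots<j_{n-1}$ be the indices other than $m$, and define coordinates $(v,w)\in\R^{n-1}\times\R$ near $u^*$ by
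\begin{equation}\label{chart}
u=\Theta(v,w):=\Phi_{j_1}^{v_1}\circ\dots\circ\Phi_{j_{n-1}}^{v_{n-1}}\circ\Phi_m^w(u^*).
\end{equation}
Let $a_j(v,w)$ be the $w$-component of $r_j$ in these coordinates. If $A$ is real analytic, we choose analytic eigenvectors. For an analytic germ $f=\sum f_{\beta b}v^\beta w^b$ and $\delta,\rho\in[0,1]$, we put
\[
[f](\delta,\rho):=\max\{\delta^{|\beta|}\rho^b:\ f_{\beta b}\ne0\},
\]
with $[0]=0$ and $0^0=1$. Finally, let
\[
\Lambda(\delta,\rho):=[\la_m\circ\Theta](\delta,\rho),\qquad
\Gamma(\delta,\rho):=\delta\max_{j\ne m}\,[a_j](\delta,\rho),
\]
\begin{equation}\label{tau}
\tau(\delta):=\inf_{0\le\rho\le\delta}\Big(\int_0^\rho\frac{dw}{\Gamma(\delta,w)}+\frac1{\Lambda(\delta,\rho)}\Big).
\end{equation}
Only finitely many monomials matter in $\Lambda$ and $\Gamma$; see Proposition \ref{prop-taylor}.

\begin{thm}\label{thm-an}
Assume \eqref{eig} and that $A$ is real analytic. There is $C>0$ such that, for all small $\delta>0$,
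\[
C^{-1}\tau(\delta)\le T(\delta)\le C\tau(\delta).
\]
\end{thm}

The necessity of (H) and both lower bounds follow from the next theorem. It uses only the strict hyperbolicity in $\Omega$, and requires no bound on the time or on the gradient of the solution.

\begin{thm}\label{thm-obs}
There is a dense $G_\delta$ subset $\mathcal R$ of $C^1([0,L];\Omega)$ with the following property. Let $T>0$ and let $u\in C^1([0,T]\times[0,L];\Omega)$ solve \eqref{sys}, with $u(0,\cdot)\in C^2$ and $u(T,\cdot)\in\mathcal R$. Then, for each $i\in\{1,\dots,n\}$, there are $t_1\in(0,T]$ and a curve $X:[0,t_1]\to[0,L]$ which satisfies $\dot X=\la_i(u(t,X))$ and takes both values $0$ and $L$.
\end{thm}

\begin{rem}
It is asked in \cite[Remark 1.2]{CGW} whether some system with an identically zero speed is boundary controllable. In the $C^1$ setting of that paper and under \eqref{eig}, Theorem \ref{thm-iff} shows that none is. This includes systems for which \eqref{ode} is controllable, so that no quantity is conserved along the lines $x=\mathrm{const}$; see Model 3.
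\end{rem}

\begin{rem}
If no eigenvalue vanishes at $u^*$, Theorem \ref{thm-obs} and \cite{LiRao} give $T(\delta)\to\max_iL/|\la_i(u^*)|$ as $\delta\to0$. Thus the time of Li and Rao is optimal in $C^1$ for each strictly hyperbolic system \eqref{sys}, whatever its nonlinearity.
\end{rem}

\begin{rem}
Nothing is claimed here about data which are small in a norm stronger than $C^1$. For a non-analytic system without an integral hypersurface, Theorem \ref{thm-iff} applies, but for the time we only have the bounds given by Propositions \ref{prop-path} and \ref{prop-chain}. We do not know whether they match.
\end{rem}

The difficulty in Theorem \ref{thm-obs} is resonance \cite{MajdaRosales,JMR}: oscillations of two families create oscillations of a third one, whose gradient is of order one however high the frequency. We compare many scales at once. What is created at a given scale is bounded by the \emph{square} of what is present at neighboring scales, and these squares are summable by orthogonality. Hence the amplitudes created are summable over the scales, which is false for a generic continuous function. We use John's decomposition into waves \cite{John} and the Jacobian structure familiar from compensated compactness \cite{Tartar}. The use of Baire category to exclude exact controllability is in the spirit of \cite{BMS}.

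The upper bounds rely on Coron's return method \cite{Coron}, with the simple waves of \cite{CGW}. The path followed in the state space has length $O(\delta)$ in \cite{CGW}. To reach the optimal time we follow a much longer path, which winds inside the ball of radius $\delta$.

From now on $u^*=0$, except in the models, and $B_\delta$ is the open ball of radius $\delta$ centered at $0$. The letters $C$ and $c$ stand for positive constants whose value may vary.

Section 2 contains the proof of Theorem \ref{thm-obs}. The reference trajectories are built in Section 3, and Theorems \ref{thm-iff}--\ref{thm-an} are proved in Section 4. Section 5 gives the minimal time for several models. Two finite-dimensional facts are proved in Appendix A.

\section{An obstruction along the characteristics}

For $q\ge1$ let
\[
\ell_q:=2^{-2^q},\qquad h_q:=\ell_q^{3/2},
\]
so that $\ell_{q+1}=\ell_q^2$ and $h_{q+1}=h_q^2$.

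\begin{defn}
For $g\in C^0([0,L])$, extended by zero, and for a compact interval $I\subset(0,L)$ of positive length, let
\[
D_hg(\xi):=\frac1h\int_\xi^{\xi+h}g-\frac1h\int_{\xi-h}^\xi g,\qquad
|g|_I:=\sum_{q\ge1}\int_I|D_{h_q}g(\xi)|\,d\xi .
\]
We denote by $\mathcal R$ the set of all $\psi\in C^1([0,L];\Omega)$ such that $|l_i(\psi)\psi'|_I=\infty$ for every $i$ and every $I$.
\end{defn}

\begin{prop}\label{prop-generic}
The set $\mathcal R$ is a dense $G_\delta$ in $C^1([0,L];\Omega)$.
\end{prop}

\begin{proof}
We first show that $|\cdot|_I$ is unbounded on the unit ball of $C^0([0,L])$. We use a complex Riesz product \cite[Chapter V]{Zygmund}. Given integers $Q,q_0\geq 1$, let
\[
Z_q(x):=\prod_{k=q_0+1}^{q}\Big(1+\mathrm i\,Q^{-1/2}\sin\frac{\pi x}{h_k}\Big),\quad q_0\le q\le q_0+Q,\qquad Z:=Z_{q_0+Q}.
\]
Then $1\le|Z_q|\le(1+1/Q)^{Q/2}\le2$. Fix $Q$, let $q_0\to\infty$, and consider $q_0<q\le q_0+Q$. The function $Z-Z_q$ is a combination of at most $3^Q$ exponentials, with bounded coefficients and with frequencies of modulus at least $1/h_{q+1}$. Hence $D_{h_q}(Z-Z_q)=o(1)$. Moreover $Z_{q-1}'=o(1/h_q)$. Therefore, uniformly on $I$,
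\[
D_{h_q}Z(\xi)=\frac{4\mathrm i}{\pi}\,Q^{-1/2}Z_{q-1}(\xi)\cos\frac{\pi\xi}{h_q}+o(1).
\]
Summing over these $Q$ values of $q$, we get $|Z|_I\ge c\,Q^{1/2}$ for large $q_0$, where $c$ depends only on $I$. The real or the imaginary part of $Z$ gives the claim.

Since $|\cdot|_I$ is a lower semicontinuous seminorm with values in $[0,\infty]$, the sets $\{g:|g|_I\le k\}$ are closed and have empty interior. It is enough to consider intervals with rational ends. By Baire's theorem, the functions $g$ with $|g|_I=\infty$ for all $I$ form a dense $G_\delta$ in $C^0([0,L])$.

Finally, $\psi\mapsto(\psi(0),(l_i(\psi)\psi')_i)$ is a homeomorphism from $C^1([0,L];\Omega)$ onto an open subset of $\R^n\times C^0([0,L])^n$. Its inverse is obtained by solving $\psi'=\sum_ig_ir_i(\psi)$. The proposition follows.
\end{proof}

The main estimate of the paper is the following one.

\begin{prop}\label{prop-trap}
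Let $u\in C^1([0,T]\times[0,L];\Omega)$ solve \eqref{sys}, with $u(0,\cdot)\in C^2$, and let $p_j:=l_j(u)\pa_xu$. If some $i$-characteristic stays in $(0,L)$ for all $t\in[0,T]$, then $|p_i(T,\cdot)|_I<\infty$ for some interval $I$.
\end{prop}

\begin{proof}
Let $X(t,\xi)$ be the $i$-characteristic with $X(T,\xi)=\xi$. We choose $I$ such that, for $\xi$ in a neighborhood of $I$, these curves are defined on $[0,T]$ and stay in a fixed compact subset of $(0,L)$. In this proof the constants may depend on $u$, $T$ and $I$, but not on $\xi\in I$ or on the scales
\[
\ell=\ell_q,\qquad h=h_q,
\]
where $q$ is large. Note that $\ell^2\ll h\ll\ell$ and $\ell^3=h^2$.

\smallskip
\emph{Step 1. Equations along the characteristics.} Let
\[
U(t,\xi):=u(t,X(t,\xi)),\qquad J:=\pa_\xi X,\qquad P:=l_i(U)\pa_\xi U=p_iJ .
\]
The map $U$ is $C^1$, the function $J$ lies between two positive constants, and
\begin{equation}\label{Ut}
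\pa_tU=\sum_{j\ne i}(\la_i-\la_j)p_jr_j,\qquad \pa_\xi U=Pr_i+J\sum_{k\ne i}p_kr_k .
\end{equation}
For every one-form $\omega$ of class $C^1$ on $\Omega$ we have
\begin{equation}\label{stokes}
\pa_t\big(\omega(U)\pa_\xi U\big)-\pa_\xi\big(\omega(U)\pa_tU\big)=d\omega(\pa_tU,\pa_\xi U),
\end{equation}
in the sense that the integrated identity holds on every rectangle. This follows by approximating $U$ in $C^1$ by smooth maps. For $\omega=l_i$ the second term vanishes, and so $\pa_tP=dl_i(\pa_tU,\pa_\xi U)$ pointwise. We also have $\pa_tJ=\nabla\la_i\cdot\pa_\xi U$. By \eqref{Ut}, these two equations read
\[
\pa_tJ=\kappa(U)P+\big(\omega_1(U)\pa_tU\big)J,\qquad
\pa_tP=\big(\omega_2(U)\pa_tU\big)P+SJ .
\]
Here
\[
\kappa:=\nabla\la_i\cdot r_i,\qquad
\omega_1:=\sum_{j\ne i}\frac{\nabla\la_i\cdot r_j}{\la_i-\la_j}\,l_j,\qquad
\omega_2:=dl_i(\,\cdot\,,r_i),
\]
\begin{equation}\label{S}
S:=\sum_{j,k\ne i,\ j\ne k}\gamma_{jk}(u)\,p_jp_k,\qquad \gamma_{jk}:=(\la_i-\la_j)\,dl_i(r_j,r_k),
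\end{equation}
and $\kappa,\omega_1,\omega_2,\gamma_{jk}$ are of class $C^1$. By \eqref{stokes}, the functions
\[
e_k(t,\xi):=\exp\int_t^T\omega_k(U)\pa_tU\,dt',\qquad k=1,2,
\]
are Lipschitz continuous in $(t,\xi)$. So are $e:=e_2/e_1$ and $\tilde\kappa:=\kappa(U)/e$, and
\begin{equation}\label{PJ}
\pa_t(e_1J)=\tilde\kappa\,e_2P,\qquad \pa_t(e_2P)=e_2SJ .
\end{equation}

\smallskip
\emph{Step 2. Averages over two adjacent tubes.} Fix $\xi\in I$, let $I_+=[\xi,\xi+h]$ and $I_-=[\xi-h,\xi]$, and put
\[
R_\pm(t):=\frac{\int_{I_\pm}e_2P}{\int_{I_\pm}e_1J},\qquad
S_\pm(t):=\frac{\int_{I_\pm}SJ}{\int_{I_\pm}J}.
\]
These functions are bounded, and $S_\pm(t)$ is the mean value of $x\mapsto S(t,x)$ on the interval $X(t,I_\pm)$. Freezing the Lipschitz coefficients of \eqref{PJ} at $\xi$, we obtain
\[
\dot R_\pm=e(t,\xi)S_\pm-\tilde\kappa(t,\xi)R_\pm^2+O(h).
\]
At $t=T$ we have $e_1=e_2=J=1$, so that $R_+-R_-=D_hp_i(T,\cdot)(\xi)$. At $t=0$ we have $R_+-R_-=O(h)$, because $p_i(0,\cdot)$ is Lipschitz continuous. Solving the linear equation satisfied by $R_+-R_-$ gives
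\begin{equation}\label{duhamel}
D_hp_i(T,\cdot)(\xi)=\int_0^TK(t)\,(S_+-S_-)(t)\,dt+O(h),
\end{equation}
where
\[
K(t):=e(t,\xi)\exp\Big(-\int_t^T\tilde\kappa(t',\xi)(R_++R_-)(t')\,dt'\Big)
\]
is bounded and Lipschitz continuous, uniformly in $\xi$ and $h$.

\smallskip
\emph{Step 3. The source term during a short time.} Extend $\pa_xu$ by zero for $x\notin[0,L]$, and let $G(t,x)$ be the mean value of $\pa_xu(t,\cdot)$ on $[x-\ell^2,x+\ell^2]$. Let $\Delta\subset[0,T]$ be an interval whose length lies between $\ell/2$ and $\ell$. We claim that, for every $t_0\in\Delta$ and with $x_0:=X(t_0,\xi)$,
\begin{equation}\label{slab}
\Big|\int_\Delta K(S_+-S_-)\,dt\Big|\le Ch+C\int_{|y|\le C\ell}|G(t_0,x_0+y)-G(t_0,x_0)|^2\,dy .
\end{equation}
Put
\[
u^0:=u(t_0,x_0),\qquad \la_j^0:=\la_j(u^0),\qquad y_j:=x-x_0-\la_j^0(t-t_0),
\]
\[
h_\pm:=|X(t_0,\xi\pm h)-x_0|,\qquad
H:=h_+^{-1}\mathbf 1_{(0,h_+)}-h_-^{-1}\mathbf 1_{(-h_-,0)} .
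\]
The numbers $h_\pm$ are comparable to $h$, and $\int H=0$, $\int|H|=2$. All the points used below are at distance $O(\ell)$ from $(t_0,x_0)$, so that $u-u^0=O(\ell)$ there.

For $t\in\Delta$, the three curves $X(t,\xi)$ and $X(t,\xi\pm h)$ are at distance $O(\ell^2)$ from the lines $y_i=0$ and $y_i=\pm h_\pm$. Hence
\[
S_+-S_-=\int S\,H(y_i)\,dx+O(\ell^2/h).
\]
Since $\ell^3/h=h$ and $\ell^2\le h$, it follows that
\begin{equation}\label{frozen}
\int_\Delta K(S_+-S_-)\,dt=K(t_0)\sum\gamma_{jk}(u^0)\int_\Delta\!\int p_jp_k\,H(y_i)\,dx\,dt+O(h),
\end{equation}
where the sum is as in \eqref{S}.

Let $V_j:=l_j(u^0)u$. Then
\begin{equation}\label{V}
\pa_xV_j=p_j+O(\ell),\qquad
(\pa_t+\la_j^0\pa_x)V_j=l_j(u^0)\big(A(u^0)-A(u)\big)\pa_xu=O(\ell).
\end{equation}
Let $f_j(y)$ be the mean value of $V_j(t_0,\cdot)$ on $[x_0+y-\ell^2,x_0+y+\ell^2]$, and let $F_j(t,x):=f_j(y_j)$. Integrating \eqref{V} along the lines $y_j=\mathrm{const}$, we get
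\[
V_j-F_j=O(\ell^2),\qquad\text{while}\qquad f_j'(y)=l_j(u^0)G(t_0,x_0+y)=O(1).
\]
Moreover,
\begin{align*}
dV_j\wedge dV_k&=\big((\la_k^0-\la_j^0)\,p_jp_k+O(\ell)\big)\,dt\wedge dx,\\
dF_j\wedge dF_k&=(\la_k^0-\la_j^0)\,f_j'(y_j)f_k'(y_k)\,dt\wedge dx .
\end{align*}
Let $\Pi$ be one of the two parallelograms of $\Delta\times\R$ on which $H(y_i)$ is a nonzero constant. Its perimeter is $O(\ell)$, so Stokes' formula gives
\[
\int_\Pi(dV_j\wedge dV_k-dF_j\wedge dF_k)=\int_{\pa\Pi}\big((V_j-F_j)\,dV_k-(V_k-F_k)\,dF_j\big)=O(\ell^3).
\]
As $\la_j^0\ne\la_k^0$ and $|H|\le C/h$, we deduce that
\begin{equation}\label{replace}
\int_\Delta\!\int p_jp_k\,H(y_i)\,dx\,dt=\int H(y)\int_\Delta f_j'(y_j)f_k'(y_k)\,dt\,dy+O(h).
\end{equation}
On the right-hand side $y=y_i$, so that $y_j=y+(\la_i^0-\la_j^0)(t-t_0)$ with $\la_i^0\ne\la_j^0$, and likewise for $k$.

Write $f_j'=f_j'(0)+g_j$ and $f_k'=f_k'(0)+g_k$, and expand the product. The constant term contributes nothing, since $\int H=0$. The function $y\mapsto\int_\Delta g_j(y_j)\,dt$ is a constant multiple of the integral of the bounded function $g_j$ over an interval translated by $y$. Its Lipschitz constant is therefore $O(1)$, and its integral against $H$ is $O(h)$. The same holds for $g_k$. Finally,
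\[
\Big|\int_\Delta g_j(y_j)g_k(y_k)\,dt\Big|\le C\int_{|y'|\le C\ell}\big(g_j(y')^2+g_k(y')^2\big)\,dy'.
\]
With \eqref{frozen} and \eqref{replace}, this proves \eqref{slab}.

\smallskip
\emph{Step 4. Summation over the scales.} We cut $[0,T]$ into $O(1/\ell)$ intervals $\Delta$, average \eqref{slab} over $t_0\in\Delta$, and add the results. We then insert the sum in \eqref{duhamel} and integrate over $\xi\in I$. Since $J$ is bounded from below and $h/\ell=\ell^{1/2}$, we obtain
\[
\int_I|D_hp_i(T,\cdot)|\,d\xi\le C\ell^{1/2}+\frac C\ell\int_0^T\!\!\int_{|y|\le C\ell}\|G(t,\cdot+y)-G(t,\cdot)\|_{L^2(\R)}^2\,dy\,dt .
\]
By Plancherel's theorem in $x$, the last term is at most
\[
C\int_0^T\!\!\int_\R M_q(\zeta)\,|\widehat{\pa_xu}(t,\zeta)|^2\,d\zeta\,dt,\qquad
M_q(\zeta):=\min(1,\ell_q|\zeta|)^2\min\Big(1,\frac1{\ell_{q+1}|\zeta|}\Big)^2 .
\]
The sum $\sum_qM_q(\zeta)$ is bounded uniformly in $\zeta$. Indeed, the terms with $\ell_q|\zeta|\le1$ are dominated by a geometric series, so are those with $\ell_{q+1}|\zeta|\ge1$, and there is at most one other term. The finitely many small values of $q$ that we left out give a finite contribution, and hence
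\[
|p_i(T,\cdot)|_I\le C+C\sum_q\ell_q^{1/2}+C\int_0^T\|\pa_xu(t,\cdot)\|_{L^2(0,L)}^2\,dt<\infty .\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-obs}:}
Extend $\la_i(u(t,x))$ to $x\in\R$ by its values at $x=0$ and $x=L$. This is a Lipschitz continuous function. Let $Y(t,y)$ be its flow, with $Y(0,y)=y$, and let
\[
O_t:=\{y:\ Y(t',y)\in(0,L)\text{ for all }t'\in[0,t]\}.
\]
Since $u(T,\cdot)\in\mathcal R$, Proposition \ref{prop-trap} shows that $O_T=\emptyset$. Let $t_1\in(0,T]$ be the supremum of the times $t$ such that $O_t\ne\emptyset$. By continuity, $O_{t_1}=\emptyset$.

Let $y^*$ be a limit of points of $O_t$ as $t\uparrow t_1$. The curve $X:=Y(\cdot,y^*)$ stays in $[0,L]$ on $[0,t_1]$, so it is a true $i$-characteristic. Suppose that it does not take the value $L$ on $[0,t_1]$. For small $\eta>0$ we then have
\[
0\le X(t)<Y(t,y^*+\eta)<L\qquad\forall t\in[0,t_1],
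\]
which contradicts $O_{t_1}=\emptyset$. In the same way, $X$ takes the value $0$. Together with Proposition \ref{prop-generic}, this proves the theorem. \qed

\medskip
We shall use Theorem \ref{thm-obs} in the following form.

\begin{prop}\label{prop-path}
There is $C>0$ such that, if $T$ is $\delta$-admissible, then \eqref{ode} has a solution $z$ on an interval $[0,t_*]\subset[0,T]$ with
\[
z(0)=0,\qquad |z|\le\delta,\qquad |\alpha|\le C\delta,\qquad |\la_m(z(t_*))|\ge L/T .
\]
\end{prop}

\begin{proof}
Take $\vph=0$ and $\psi\in\mathcal R$ with $\|\psi\|_{C^1}\le\nu$, and let $u$ be a corresponding solution. Let $X$ be given by Theorem \ref{thm-obs} for $i=m$, and let $z(t):=u(t,X(t))$. As in \eqref{Ut}, $z$ solves \eqref{ode} with $\alpha_j=(\la_m-\la_j)l_j\pa_xu$. Since $\int_0^{t_1}|\la_m(z)|\,dt=\int_0^{t_1}|\dot X|\,dt\ge L$, a suitable $t_*\le t_1$ exists.
\end{proof}

\section{Construction of the reference trajectories}

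\begin{defn}
A \emph{chain} with $N$ arcs is a sequence of states $u^0,\dots,u^N$ such that $u^k=\Phi_{i_k}^{\sigma_k}(u^{k-1})$ with $i_k\ne m$. Its \emph{length} is $\sum_k|\sigma_k|$. It is a \emph{$\delta$-chain} if $|\sigma_k|\le\delta$ for all $k$ and if all the arcs $\{\Phi_{i_k}^{\theta\sigma_k}(u^{k-1}):0\le\theta\le1\}$ lie in $B_\delta$.
\end{defn}

A chain can be followed in either direction. By \eqref{chart}, $\Theta(0,w)$ and $\Theta(v,w)$ are joined by a chain with $n-1$ arcs and of length at most $C|v|$.

The next proposition is the construction of \cite{CGW}, in which we keep track of the time and put no bound on the length of the chain. It uses two known results.
\begin{itemize}
\item[(a)] \cite[Proposition 3.1]{CGW} Let $\tilde u$ be a $C^2$ solution on $[0,T_0]\times\R$, with bounded derivatives and with values in a compact subset of $\Omega$. Initial data within $\nu$ of $\tilde u(0,\cdot)$ in $C^1(\R)$, with $\nu$ small, give $C^1$ solutions on $[0,T_0]\times\R$ which stay within $C\nu$ of $\tilde u(t,\cdot)$ in $C^1(\R)$.
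\item[(b)] \cite{LiRao} Let $\bar u\in\Omega$ be such that no $\la_i(\bar u)$ vanishes, and let $T_1>\max_iL/|\la_i(\bar u)|$ and $\eta>0$. Any two states close enough to $\bar u$ in $C^1([0,L])$ are joined in time $T_1$ by a $C^1$ solution which stays within $\eta$ of $\bar u$ in $C^1([0,L])$.
\end{itemize}

\begin{prop}\label{prop-chain}
There are $C,\delta_0>0$ with the following property. If $\delta\le\delta_0$ and if a $\delta$-chain with $N$ arcs joins $0$ to a state $\bar u$ with $\la_m(\bar u)\ne0$, then
\[
T(\delta)\le\frac L{|\la_m(\bar u)|}+CN .
\]
\end{prop}

\begin{proof}
Fix $R>0$ and a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,-R]$ and to $0$ on $[0,\infty)$, such that $\sup|\chi'|\,\sup_\Omega|r_j|\le1/4$ for all $j$. Let
\[
T_0:=\frac{L+R}{\min_{j\ne m}\inf_\Omega|\la_j|}.
\]
Consider the $k$-th arc and put $j=i_k$. The function $\tilde u:=\Phi_j^{\sigma(t,x)}(u^{k-1})$ solves the system provided that
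\[
\pa_t\sigma+\la_j\big(\Phi_j^\sigma(u^{k-1})\big)\pa_x\sigma=0 .
\]
We take $\sigma(0,x)=\sigma_k\chi(x)$ if $j>m$, and $\sigma(0,x)=\sigma_k\chi(L-x)$ if $j<m$. The characteristics of this scalar equation are straight lines, and their flow has derivative $1+O(\delta)$ in $x$ for $t\le T_0$. If $\delta_0$ is small, there is thus a $C^2$ solution on $[0,T_0]\times\R$. It lies between $0$ and $\sigma_k$ and satisfies $|\pa_x\sigma|\le2\delta\sup|\chi'|$. Hence $\tilde u$ takes its values on the $k$-th arc, which is a compact subset of $B_\delta$, and $|\pa_x\tilde u|\le\delta/2$. On $[0,L]$ we have $\tilde u(0,\cdot)=u^{k-1}$ and $\tilde u(T_0,\cdot)=u^k$.

A state close to $u^{k-1}$ in $C^1([0,L])$ extends to a function close to $\tilde u(0,\cdot)$ in $C^1(\R)$. We apply (a) $N$ times. If $\|\vph\|_{C^1}\le\nu$ and $\nu$ is small, we get a solution on $[0,NT_0]\times[0,L]$ which starts from $\vph$, obeys the bound $\delta$, and ends within $C'\nu$ of $\bar u$. Here $C'$ depends on the chain. The pieces match in $C^1$, because $\pa_tu$ is determined by the equation.

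The system is invariant under $(t,x)\mapsto(-t,L-x)$. The same construction, applied to $\psi(L-\cdot)$, therefore joins a state within $C'\nu$ of $\bar u$ to $\psi$ in time $NT_0$. For small $\delta_0$, the maximum in (b) is attained at $i=m$. By (b) with $\eta=\delta-|\bar u|$, the two solutions can be connected in any time $T_1>L/|\la_m(\bar u)|$ if $\nu$ is small enough. Thus $2NT_0+T_1$ is $\delta$-admissible.
\end{proof}

It remains to find chains with few arcs. We need two finite-dimensional facts, which are proved in Appendix A. The first is a local form, in codimension one, of the orbit theorem \cite{Sussmann}.

\begin{prop}\label{prop-orbit}
\emph{(i)} Let $\Sigma$ be an integral hypersurface. There are $C,\delta_0>0$ such that every solution of \eqref{ode} with bounded $\alpha$ which starts on $\Sigma$ and stays in $B_{\delta_0}$ remains on $\Sigma$, and such that every $z\in\Sigma\cap B_{\delta_0}$ equals $\Theta(v,0)$ with $|v|\le C|z|$.

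\emph{(ii)} If there is no integral hypersurface then, for each $\vep>0$, the ends of the chains of length at most $\vep$ issued from $0$ form a neighborhood of $0$.
\end{prop}

\begin{prop}\label{prop-taylor}
Let $f(v,w)$ be an analytic germ at the origin of $\R^d\times\R$. The maximum defining $[f]$ can be restricted to a fixed finite set of monomials. Moreover, there is $C>0$ such that, for all small $\delta>0$ and $|w|$,
\[
C^{-1}[f](\delta,|w|)\le\max_{|v|\le\delta}|f(v,w)|\le C\,[f](\delta,|w|).
\]
\end{prop}

We can now build the chains, first on an integral hypersurface.

\begin{prop}\label{prop-sigma}
Let $\Sigma$ be an integral hypersurface. There is $N$ such that, for all small $\delta$, every point of $\Sigma\cap B_\delta$ is joined to $0$ by a $\delta$-chain with at most $N$ arcs. Moreover, $\Sigma\cap B_\delta$ is dense in $\Sigma\cap\overline{B_\delta}$.
\end{prop}

\begin{proof}
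Let $z\in\Sigma$ be small and nonzero. By Proposition \ref{prop-orbit} (i),
\[
z=\sum_kv_kr_{j_k}(0)+O(|z|^2),\qquad |v|\le C|z|.
\]
Taking the scalar product with $z$, we find $j\ne m$ with $|z\cdot r_j(0)|\ge2c|z|$. Fix a small $c'>0$. For $|\sigma|\le c'|z|$, the point $y=\Phi_j^\sigma(z)$ lies on $\Sigma$ and $|y\cdot r_j(y)-z\cdot r_j(0)|\le c|z|$. In one of the two directions, $|y|^2$ therefore decreases strictly along this arc, down to at most $(1-2cc')|z|^2$. This proves the density.

Starting from $z\in\Sigma\cap B_\delta$, a bounded number of such arcs leads to a point of $\Sigma$ of norm at most $c''\delta$, where $c''>0$ is any fixed number. This point is $\Theta(v,0)$ with $|v|\le Cc''\delta$. If $c''$ is small, the $n-1$ arcs which join it to $0$ form a $\delta$-chain.
\end{proof}

In the analytic case we climb along the curve $w\mapsto\Theta(0,w)$ by small loops. The estimate for one loop is of the same kind as the ball--box estimates of \cite{NSW}.

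\begin{prop}\label{prop-climb}
Let $A$ be analytic. There are $C,c>0$ such that the following holds for all small $\vep>0$ and all $\rho\in[0,\vep]$ for which $\int_0^\rho dw/\Gamma(\vep,w)$ is finite. There is a $C\vep$-chain with $N$ arcs from $0$ to a state $\bar u$, where
\[
N\le C+C\int_0^\rho\frac{dw}{\Gamma(\vep,w)},\qquad |\la_m(\bar u)|\ge c\,\Lambda(\vep,\rho).
\]
\end{prop}

\begin{proof}
For $j\ne m$, define the analytic function $g_j$ by
\[
\Phi_j^\sigma(\Theta(v,w))=\Theta\big(v',\,w+g_j(v,\sigma,w)\big),
\]
where $v'$ depends on $(v,\sigma,w)$. If $v,\sigma,w=O(\vep)$, then $\Theta(0,w)$ and $\Theta(0,w+g_j)$ are joined by a $C\vep$-chain with $2n-1$ arcs, which passes through $\Theta(v,w)$ and $\Theta(v',w+g_j)$.

We have $g_j(v,0,w)=0$ and $\pa_\sigma g_j(v,0,w)=a_j(v,w)$. Hence $|g_j|+|\pa_wg_j|\le C|\sigma|$. Also, if $(v,\sigma)$ is taken as the first group of variables, $[g_j](\vep,w)\ge\vep\,[a_j](\vep,w)$.

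Let $w\in[0,\vep]$. By Proposition \ref{prop-taylor}, there are $j\neq m$ and $|(v,\sigma)|\le\vep$ such that $g:=g_j(v,\sigma,w)$ satisfies $|g|\ge c\,\Gamma(\vep,w)$. If $g\ge0$, we put $w':=w+g$. If $g<0$, we define $w'$ by $w'+g_j(v,\sigma,w')=w$. Since $|\pa_wg_j|\le1/2$, we then have $\frac23|g|\le w'-w\le2|g|$, and we follow the corresponding chain backwards. In both cases a $C\vep$-chain with $2n-1$ arcs joins $\Theta(0,w)$ to $\Theta(0,w')$, where
\begin{equation}\label{step}
w+c_0\Gamma(\vep,w)\le w'\le C\vep
\end{equation}
for a fixed $c_0\in(0,1]$.

We start from $w_0=0$ and repeat this operation as long as $w_k<\rho$. By Proposition \ref{prop-taylor}, $\Gamma(\vep,\cdot)$ is $\vep$ times the maximum of a fixed finite family of monomials, so it is $1$-Lipschitz on $[0,1]$ for small $\vep$. If $\rho>0$, the finiteness of the integral therefore forces $\Gamma(\vep,0)>0$. As $\Gamma(\vep,\cdot)$ is nondecreasing, the process stops at some $w_M\in[\rho,C\vep]$. If $\rho=0$, then $M=0$.

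On $[w_k,w_k+c_0\Gamma(\vep,w_k)]$ we have $\Gamma(\vep,\cdot)\le2\Gamma(\vep,w_k)$. By \eqref{step}, each interval $[w_k,w_{k+1}]$ with $k\le M-2$ thus contributes at least $c_0/2$ to the integral. Hence
\[
M\le1+\frac2{c_0}\int_0^\rho\frac{dw}{\Gamma(\vep,w)} .
\]
Finally, Proposition \ref{prop-taylor} gives $|v|\le\vep$ such that $\bar u:=\Theta(v,w_M)$ satisfies
\[
|\la_m(\bar u)|\ge c\,\Lambda(\vep,w_M)\ge c\,\Lambda(\vep,\rho).
\]
This state is reached with $n-1$ more arcs.
\end{proof}

\section{Proof of Theorems \ref{thm-iff}, \ref{thm-int} and \ref{thm-an}}

\noindent{\bf Proof of Theorem \ref{thm-iff}:}
The sufficiency of (H) is \cite[Theorem 1.1]{CGW}. Conversely, let the system be locally controllable. By Proposition \ref{prop-path}, for each small $\delta$ a solution of \eqref{ode} contained in $\overline{B_\delta}$ joins $0$ to a point $z_\delta$ with $\la_m(z_\delta)\ne0$.

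Let $\vep>0$. We claim that, for small $\delta$, the point $z_\delta$ is the end of a chain of length at most $\vep$ issued from $0$. If there is an integral hypersurface, Proposition \ref{prop-orbit} (i) gives $z_\delta=\Theta(v,0)$ with $|v|\le C\delta$, and the claim follows. Otherwise it follows from Proposition \ref{prop-orbit} (ii). Such a chain is the trajectory on $[0,1]$ of a piecewise constant control with $|\alpha|\le\vep$. Hence (H) holds. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm-int}:}
Let $T$ be $\delta$-admissible. By Proposition \ref{prop-orbit} (i), the path of Proposition \ref{prop-path} stays in $\Sigma\cap\overline{B_\delta}$. Thus $L/T\le\mu(\delta)$, which is the lower bound.

By Propositions \ref{prop-chain} and \ref{prop-sigma}, we have $T(\delta)\le L/|\la_m(\bar u)|+C$ for every $\bar u\in\Sigma\cap B_\delta$. We take the infimum over $\bar u$ and use the density statement of Proposition \ref{prop-sigma}. This gives the upper bound. \qed

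\medskip
\noindent{\bf Proof of Theorem \ref{thm-an}:}
Each of $\Lambda$ and $\Gamma$ is zero or the maximum of finitely many monomials. So there is $d$ such that, for $K\ge1$ and $K\delta,K\rho\le1$,
\[
\Lambda(K\delta,K\rho)\le K^d\Lambda(\delta,\rho),\qquad \Gamma(K\delta,K\rho)\le K^d\Gamma(\delta,\rho).
\]
A change of variables in \eqref{tau} gives
\begin{equation}\label{doubling}
\tau(\delta)\le K^d\,\tau(K\delta).
\end{equation}

Let $T$ be $\delta$-admissible, and write the path of Proposition \ref{prop-path} as $z=\Theta(v,w)$. There is a fixed $K\ge1$ such that $|v|,|w|\le K\delta$. Put $\rho:=|w(t_*)|$. By Proposition \ref{prop-taylor},
\[
|\dot w|=\Big|\sum_{j\ne m}\alpha_ja_j(v,w)\Big|\le C\,\Gamma(K\delta,|w|),\qquad
\frac LT\le C\,\Lambda(K\delta,\rho).
\]
Since $w(0)=0$, the first inequality yields
\[
\int_0^\rho\frac{dw}{\Gamma(K\delta,w)+\eta}\le CT\qquad\forall\eta>0 .
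\]
Letting $\eta\to0$, we get $\tau(K\delta)\le CT$. By \eqref{doubling}, $\tau(\delta)\le CT(\delta)$.

For the upper bound, let $K\ge1$ be at least the constant $C$ of Proposition \ref{prop-climb}, and let $\vep:=\delta/K$. Let $\rho\in[0,\vep]$ be such that the sum in the definition of $\tau(\vep)$ is finite. The chain given by Proposition \ref{prop-climb} is a $\delta$-chain. Since $\Lambda\le1$, Proposition \ref{prop-chain} yields
\[
T(\delta)\le C\Big(\int_0^\rho\frac{dw}{\Gamma(\vep,w)}+\frac1{\Lambda(\vep,\rho)}\Big).
\]
Hence $T(\delta)\le C\tau(\vep)\le CK^d\tau(\delta)$, again by \eqref{doubling}. \qed

\section{Some models}

Suppose that there is an integral hypersurface $\Sigma$, and that the restriction of $\nabla\la_m(u^*)$ to $T_{u^*}\Sigma$ has norm $\theta>0$. Then $\mu(\delta)=\theta\delta+O(\delta^2)$, and \eqref{time-int} becomes
\begin{equation}\label{first-order}
T(\delta)=\frac L{\theta\delta}+O(1).
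\end{equation}
When $n=2$, we have $\theta=|\nabla\la_m\cdot r_j|/|r_j|$ at $u^*$, where $j\ne m$. In each model below, $\delta$ is measured in the variables indicated.

\medskip
\noindent{\bf Model 1:} Isentropic gas dynamics and the Saint-Venant equations. The state is $(\varrho,V)$, density and velocity, and
\[
\pa_t\varrho+\pa_x(\varrho V)=0,\qquad \pa_tV+V\pa_xV+\frac{c^2}{\varrho}\,\pa_x\varrho=0,
\]
where $c^2=K\gamma\varrho^{\gamma-1}$ with $K>0$ and $\gamma>1$. We have $\la_1=V-c$, $r_2=(\varrho/c,1)^{tr}$ and $\nabla\la_1\cdot r_2\equiv(3-\gamma)/2$. At a sonic state $V^*=c^*>0$, formula \eqref{first-order} gives
\[
T(\delta)=\frac{2L\sqrt{1+(\varrho^*/c^*)^2}}{|3-\gamma|\,\delta}+O(1)\qquad\text{if }\gamma\ne3 .
\]
If $\gamma=3$, then $\mu=0$ and the system is not locally controllable. The Saint-Venant equations correspond to $\gamma=2$ and $c^2=g\varrho$, where $\varrho$ is the water height. Near a critical flow we find $T(\delta)=2L\sqrt{1+\varrho^*/g}\,/\delta+O(1)$.

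\medskip
\noindent{\bf Model 2:} Full gas dynamics. In Eulerian coordinates, take as state the density $\varrho$, the velocity $V$ and the entropy $S$. Then $\la_2=V$, $r_1=(\varrho,-c,0)^{tr}$ and $r_3=(\varrho,c,0)^{tr}$, where $c$ is the sound speed. At a state of rest, $\{S=S^*\}$ is an integral hypersurface and $\mu(\delta)=\delta$. Hence
\[
L/\delta\le T(\delta)\le L/\delta+C .
\]
In Lagrangian coordinates $\la_2\equiv0$, and the system is not locally controllable.

\medskip
\noindent{\bf Model 3:} Systems without an integral hypersurface. Let the state be $(v_1,v_2,w)$, let $u^*=0$, and consider
\[
\pa_tv_1-\pa_xv_1=0,\qquad \pa_tv_2+\pa_xv_2=0,\qquad
\pa_tw+\la\,\pa_xw+(1-\la)\,a\,\pa_xv_2=0 .
\]
Here $\la$ and $a$ are analytic functions of the state, $\la(0)=0$, and $a$ vanishes for $v_1=0$. The speeds are $-1$, $\la$ and $1$, with
\[
r_1=(1,0,0)^{tr},\qquad r_2=(0,0,1)^{tr},\qquad r_3=(0,1,a)^{tr}.
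\]
The map $\Theta$ is the identity, so that $\Lambda=[\la]$ and $\Gamma=\delta[a]$.

(i) Let $\la=0$ and $a=v_1$. Then $[r_1,r_3]=r_2$, and simple waves lead from $0$ to every nearby constant state. Nevertheless, by Theorem \ref{thm-obs}, no element of $\mathcal R$ is ever reached from $0$.

(ii) Let $\la=w$ and $a=v_1^{s-1}$, where $s\ge2$ is an integer. Then $\tau(\delta)=\inf_{\rho\le\delta}(\rho\delta^{-s}+1/\rho)$, and hence
\[
C^{-1}\delta^{-s/2}\le T(\delta)\le C\delta^{-s/2}.
\]
A chain of length $O(\delta)$ only reaches states with $|\la|\le C\delta^s$. The trajectory of \cite{CGW} therefore needs a time at least of order $\delta^{-s}$, which is the square of the optimal order.

(iii) Let $\la=w$ and $a=v_1^4+v_1w$. Then $\Gamma(\delta,w)=\max(\delta^5,\delta^2w)$. For $\rho\ge\delta^3$, the integral in \eqref{tau} equals $\delta^{-2}(1+\log(\rho/\delta^3))$. We take $\rho=\delta$ for the upper bound, and distinguish the cases $\rho\le\delta^{5/2}$ and $\rho\ge\delta^{5/2}$ for the lower bound. This gives
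\[
C^{-1}\delta^{-2}\log(1/\delta)\le T(\delta)\le C\delta^{-2}\log(1/\delta).
\]

\appendix
\section{Proof of Propositions \ref{prop-orbit} and \ref{prop-taylor}}

\noindent{\bf Proof of Proposition \ref{prop-orbit}:}
(i) Near $0$, write $\Sigma=\{F=0\}$ with $F\in C^2$ and $\nabla F\ne0$. For $j\ne m$, the $C^1$ function $\nabla F\cdot r_j$ vanishes on $\Sigma$, so that $|\nabla F\cdot r_j|\le C|F|$ near $0$. Along a solution of \eqref{ode} we get $|\frac d{dt}F(z)|\le C|\alpha|\,|F(z)|$, and Gronwall's inequality gives the invariance of $\Sigma$. In particular, $v\mapsto\Theta(v,0)$ takes its values in $\Sigma$ for small $v$. This map is an immersion at $0$, hence a local diffeomorphism onto a neighborhood of $0$ in $\Sigma$.

(ii) The image of any small ball under $v\mapsto\Theta(v,0)$ is a $C^2$ hypersurface through $0$, and by assumption it is not an integral hypersurface. So there are arbitrarily small $v^0$, and $j\ne m$, such that $r_j$ is transverse to it at $\Theta(v^0,0)$. Let $E:=\Phi_{j_1}^{v^0_1}\circ\dots\circ\Phi_{j_{n-1}}^{v^0_{n-1}}$. The map
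\[
(v,\sigma)\mapsto E^{-1}\big(\Phi_j^\sigma(\Theta(v,0))\big)
\]
sends $(v^0,0)$ to $0$ and is a local diffeomorphism there. Its value at $(v,\sigma)$ is the end of a chain issued from $0$ whose length is at most $C(|v|+|\sigma|+|v^0|)$. The conclusion follows. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop-taylor}:}
The case $f=0$ is trivial. Otherwise, after dividing by a power of $w$, we may assume that $f(\cdot,0)$ has a finite order $k\ge0$ at $v=0$. Then $[f](\delta,\rho)\ge\delta^k$. Write
\[
f(v,w)=\sum_{|\beta|\le k}f_\beta(w)v^\beta+O(|v|^{k+1}).
\]
If $f_\beta$ is not identically zero, then $|f_\beta(w)|$ is comparable near $0$ to $|w|^{b_\beta}$ for some integer $b_\beta\ge0$. Every other monomial of $f$ is dominated by one of the $v^\beta w^{b_\beta}$. Thus $[f](\delta,\rho)$ is the maximum of the finitely many numbers $\delta^{|\beta|}\rho^{b_\beta}$.

All norms on the space of polynomials of degree at most $k$ are equivalent. By scaling, the maximum over $|v|\le\delta$ of the modulus of the polynomial above is therefore comparable to $\max_\beta\delta^{|\beta|}|f_\beta(w)|$, and so to $[f](\delta,|w|)$. The remainder is at most $C\delta\,[f](\delta,|w|)$, and is absorbed when $\delta$ is small. \qed

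\end{document}
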